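\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\Alc}{\mathfrak{A}}
\newcommand{\on}{\operatorname}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\Vol}{\on{Vol}}
\newcommand{\length}{\on{length}}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\qu}{/\kern-.7ex/}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The Meinrenken--Woodward cobordism]
{Flat connections on holed spheres and a direct construction
of the Meinrenken--Woodward cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
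\maketitle

\section{Introduction}

Moduli spaces of flat connections on a compact oriented 2-manifold, with
boundary holonomies in fixed conjugacy classes, carry the symplectic form
of Atiyah and Bott \cite{AB}. For a sphere with holes they are
multiplicative counterparts of symplectic quotients of products of
coadjoint orbits. Jeffrey \cite{J} showed that for three small holonomies
the two spaces are symplectomorphic. Meinrenken and Woodward
\cite{MW1,MW2} found that for larger holonomies the symplectomorphism gives
way to a cobordism, and deduced Witten's volume formulas \cite{W}. Our
purpose is to give a short and elementary construction of this cobordism.

Let $G$ be a compact, connected, simply connected, simple Lie group. Fix a
maximal torus $T$, a positive chamber $\t_+$ and the fundamental alcove
$\Alc\subset\t_+$. We identify $\g$ with $\g^*$ by the normalized invariant
inner product $\la\cdot,\cdot\ra$, and put
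$$\Alc_0=\{\mu\in\Alc\mid\la\alpha_{max},\mu\ra<1\},\qquad
\Waff^+=\{w\in\Waff\mid w\Alc\subset\t_+\},$$
where $\alpha_{max}$ is the highest root and $\Waff$ the affine Weyl group.
We write $\O_\mu$ for the coadjoint orbit of $\mu$ with its
Kirillov--Kostant--Souriau (KKS) form, and $\O_\mu^-$ when that form is
negated. Let $\M(\Sigma_0^b,\mu_1,\ldots,\mu_b)$ be the moduli space of flat
connections on the $b$-holed sphere whose $j$th boundary holonomy is
conjugate to $e^{\mu_j}$.

\begin{theorem}[Meinrenken--Woodward]\label{Main}
Let $b\ge3$, and let $\mu_1,\ldots,\mu_{b-1}\in\Alc_0$ and
$\mu_b\in\on{int}(\Alc)$ be generic. Then a compact oriented orbifold $N$
gives a cobordism
\begin{multline}\label{Cob}
\M(\Sigma_0^b,\mu_1,\ldots,\mu_b)\\ \sim\coprod_{w\in\Waff^+}(-1)^{\length(w)}
(\O_{\mu_1}^-\times\cdots\times\O_{\mu_{b-1}}^-\times\O_{w\mu_b}^-)\qu G,
\end{multline}
where each space has its symplectic orientation, multiplied by the sign
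shown. There is a closed 2-form on $N$ which pulls back to the symplectic
forms on the boundary. If $G=\on{SU}(n)$, then $N$ and both sides of
\eqref{Cob} are manifolds.
\end{theorem}

Here \emph{generic} means only that all points on the two sides of
\eqref{Cob} have finite stabilizers. This holds off a finite union of
hyperplanes (Lemma \ref{Generic}). The main theorem of \cite{MW1} is the
case $b=3$, $\mu_j\in\on{int}(\Alc)$; the above extension is stated in
Section 4 of that paper.

The proof outlined in \cite{MW1} and completed in \cite{MW2} takes place on
Banach manifolds with Hamiltonian loop group actions. It compares two such
manifolds for small $\mu_j$ by a normal form theorem, and carries the
comparison to large $\mu_j$ by a Duistermaat--Heckman theorem for loop
groups. We keep the plan of cutting $N$ out of a cylinder, but replace all
of this theory by a formula. Take bump functions $f_1,\ldots,f_{b-1}$ on
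$[0,1]$ with disjoint supports and integral one, and consider the
connections
$$\sum_j\big(1-t+tf_j(s)\big)\,x_j\,\d s,\qquad
x_j\in\O_{-\mu_j},\quad 0\le t\le1 .$$
Up to a small perturbation, $N$ is the set of $(t,x)$ for which the holonomy
is $e^{\mu_b}$, divided by $T$. The holonomy is $e^{x_1}\cdots e^{x_{b-1}}$
at $t=1$ and $e^{x_1+\cdots+x_{b-1}}$ at $t=0$, which accounts for the two
ends. The 2-form exists because the integral of the connection is, for
every $t$, the moment map $\sum x_j$. Apart from the definition and
non-degeneracy of the Atiyah--Bott form, we use only textbook facts about
finite-dimensional manifolds and compact groups.

Several ingredients come from earlier work. The form $\varpi$ below and its
basic identities are due to Alekseev--Malkin--Meinrenken
\cite[Sections 3.3 and 8]{AMM}, who also note the unoriented decomposition
of the end $t=0$ \cite[Section 5]{AMM}. Proposition \ref{ABform} is a
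version of the finite-dimensional formulas for the symplectic form in
\cite{GHJW,AMM}. The flat connections used to prove it are compactly
supported analogues of the Fuchsian connections $\sum x_j\,\d z/(z-z_j)$
which Alekseev--Malkin \cite{AM} use, following Hitchin. Perturbing the
level of reduction is a device of Ginzburg--Guillemin--Karshon \cite{GGK}.
The rescaling in Section \ref{Orient} is the degeneration of conjugacy
classes to orbits studied in \cite{BMM}; for another approach to
orientations see \cite{AMW}. Whatever we need of these ideas is proved here.

Section \ref{Transport} attaches a 2-form to a family of connections on an
interval, and Section \ref{Moduli} relates it to the Atiyah--Bott form. The
cobordism is built in Section \ref{Construction}, and its signs are found in
Section \ref{Orient}. The appendix lists the facts (A1)--(A3) about $G$ that
we use, and discusses genericity.

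\section{Hamiltonian manifolds and parallel transport}\label{Transport}

Let $Y$ be a $G$-manifold, possibly with boundary, with a closed invariant
2-form $\sigma$ and an equivariant map $\Psi:Y\to\g$ such that
$\sigma(\xi_Y,\cdot)=\d\la\Psi,\xi\ra$ for $\xi\in\g$. The form $\sigma$ may
be degenerate. Suppose that $a(s):Y\to\g$, $0\le s\le 1$, is a smooth family
of equivariant maps with
\begin{equation}\label{Mean}
\int_0^1a(s)\,\d s=\Psi .
\end{equation}
We write a prime for $\partial/\partial s$ and $\d$ for the differential on
$Y$. Define the parallel transport $g(s):Y\to G$ by $g^{-1}g'=a$, $g(0)=e$.
It is equivariant for conjugation, and $h=g(1)$ is the holonomy. The
1-forms $u(s)=\d g\,g^{-1}\in\Omega^1(Y,\g)$ satisfy
$$u(0)=0,\qquad u'=\Ad_g\d a,\qquad \d u=\tfrac12[u,u].$$
Define invariant 2-forms on $Y$ by
\begin{equation}\label{Form}
\varpi=\frac12\int_0^1\la u,u'\ra\,\d s,\qquad \omega=\sigma+\varpi .
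\end{equation}
If $\d h(v)=0$ then $u(v)$ vanishes at $s=0$ and $s=1$, and integration by
parts gives
\begin{equation}\label{Parts}
\varpi(v,\cdot)=\int_0^1\la u(v),u'\ra\,\d s .
\end{equation}

\begin{lemma}\label{Basic}
\begin{enumerate}
\item[(a)] The pull-back of $\omega$ to a submanifold on which $h$ takes
values in $T$ is closed.
\item[(b)] If $\Ad_{h(y)}\xi=\xi$, then
$\omega(\xi_Y,\cdot)=\la\xi,\d h\,h^{-1}\ra$ at $y$.
\item[(c)] If $h$ is a submersion at $y$, the stabilizer of $y$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\d u'=[u,u']$, we have
$$\d\la u,u'\ra=-\tfrac12\la[u,u],u'\ra=-\tfrac16\la[u,u],u\ra'.$$
Hence $\d\omega=-\frac1{12}\la[u(1),u(1)],u(1)\ra$, which vanishes if $u(1)$
is $\t$-valued. This proves (a). In (b) we have $\d h(\xi_Y)=0$ at $y$ and
$u(\xi_Y)=\xi-\Ad_g\xi$. By \eqref{Parts} and \eqref{Mean},
$$\varpi(\xi_Y,\cdot)=\int_0^1\big(\la\xi,u'\ra-\la\xi,\d a\ra\big)\,\d s
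=\la\xi,\d h\,h^{-1}\ra-\d\la\Psi,\xi\ra,$$
and the last term cancels $\sigma(\xi_Y,\cdot)$. For (c), suppose
$\xi_Y(y)=0$. By equivariance (b) applies, so $\xi$ is orthogonal to the
image of $\d h\,h^{-1}$. Thus $\xi=0$.
\end{proof}

\section{Flat connections on a holed sphere}\label{Moduli}

From now on let $m=b-1$, $\nu=\mu_b$ and
$$X=\O_{-\mu_1}\times\cdots\times\O_{-\mu_m}
\cong\O_{\mu_1}^-\times\cdots\times\O_{\mu_m}^- .$$
Tangent vectors at $x\in X$ have components $v_j=[\xi_j,x_j]$ with
$\xi_j\in\g$. The symplectic form and the moment map are
$$\sigma(v,\tilde v)=\sum_j\la\xi_j,\tilde v_j\ra,\qquad\Psi(x)=\sum_jx_j.$$

As in \cite{MW1}, the boundary circles $B_1,\ldots,B_b$ of
$\Sigma=\Sigma_0^b$ are oriented against the induced orientation. We recall
the symplectic form of the moduli space at a flat connection $A$ with
finite stabilizer \cite{AB,GHJW}. A tangent vector is given by a
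$\d_A$-closed form $c\in\Omega^1(\Sigma,\g)$ whose pull-back to
$\partial\Sigma$ is $\d_A$-exact, modulo $\d_A$-exact forms. On
representatives that pull back to zero on $\partial\Sigma$, the
Atiyah--Bott form is $\int_\Sigma\la c,\tilde c\ra$. It is non-degenerate by
Poincar\'e duality.

Join $B_1,\ldots,B_m$ to $B_b$ by disjoint strips, so that the complement of
the strips is a disk. Parametrize $B_b$ by $s\in[0,1]$, starting at a base
point off the strips, and arrange that the strips are met in the order
$1,\ldots,m$. A bump 1-form in the coordinate across the $j$th strip is a
closed form $\beta_j$ on $\Sigma$, supported in that strip. We normalize it
so that
$$\beta_j|_{B_b}=f_j(s)\,\d s,\qquad\int_0^1f_j\,\d s=1,
\qquad\text{and hence}\quad\int_{B_j}\beta_j=-1 .$$
All products $\beta_i\wedge\beta_j$ vanish. Therefore
$$A_x=\sum_jx_j\beta_j\qquad(x\in X)$$
is a flat connection. Its pull-back to $B_b$ is $a(s)\,\d s$, where
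$a=\sum f_jx_j$ satisfies \eqref{Mean}. Let $h_1$ and $\omega_1$ be the
holonomy and the 2-form \eqref{Form} of this family on $Y=X$. Thus
$h_1(x)=e^{x_1}\cdots e^{x_m}$.

The group $\pi_1(\Sigma)$ is freely generated by $m$ loops, the $j$th of
which crosses only the $j$th strip and is freely homotopic to $B_j^{-1}$.
Along it $A_x$ has holonomy $e^{x_j}$. By (A1), the exponential maps
$\O_{-\mu_j}$ diffeomorphically onto the conjugacy class of $e^{-\mu_j}$,
and the centralizer of $e^\nu$ is $T$. Since flat connections are classified
by their holonomies, $x\mapsto A_x$ gives an identification, preserving
stabilizers,
$$\M(\Sigma,\mu_1,\ldots,\mu_b)=Z_1/T,\qquad Z_1=h_1^{-1}(e^\nu).$$

\begin{lemma}\label{Submersion}
The map $h_1$ is a submersion at each point of $X$ with finite stabilizer.
\end{lemma}

\begin{proof}
Varying $x_j$ by $[\xi,x_j]$ gives
$$\d h_1\,h_1^{-1}=\Ad_{e^{x_1}\cdots e^{x_{j-1}}}(1-\Ad_{e^{x_j}})\xi.$$
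If $\eta$ is orthogonal to all these vectors, induction on $j$ shows that it
is fixed by every $e^{x_j}$. By (A1) it commutes with every $x_j$, so
$\eta=0$.
\end{proof}

\begin{proposition}\label{ABform}
At a point $x\in Z_1$ with finite stabilizer, the Atiyah--Bott form pulls
back to the restriction of $\omega_1$ to $\ker\d_xh_1$.
\end{proposition}

\begin{proof}
Let $v\in\ker\d_xh_1$, with $v_j=[\xi_j,x_j]$. It changes $A=A_x$ by
$c=\sum v_j\beta_j$. Choose a smooth function $\phi:\Sigma\to\g$ with
$$\phi=-\xi_j\ \text{ on }B_j\ \ (j\le m),\qquad
\phi=\Ad_g^{-1}u(v)\ \text{ on }B_b .$$
The last expression is smooth on the circle, since $u(v)$ vanishes near
$s=0$ and $s=1$. On $B_j$ we have $\d_A\phi=[\xi_j,x_j]\beta_j$, and on
$B_b$ we have $\d_A\phi=\Ad_g^{-1}u'(v)\,\d s=\sum f_jv_j\,\d s$. So
$c-\d_A\phi$ pulls back to zero on $\partial\Sigma$.

Let $\tilde v,\tilde c,\tilde\phi$ be a second such triple. The 2-form
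$\la c,\tilde c\ra$ is identically zero, and Stokes' theorem gives
\begin{align*}
\int_\Sigma\la c-\d_A\phi,\tilde c-\d_A\tilde\phi\ra
&=\int_\Sigma\la c-\d_A\phi,\tilde c\ra
=\sum_{j=1}^b\int_{B_j}\la\phi,\tilde c\ra\\
&=\sum_{j=1}^m\la\xi_j,\tilde v_j\ra+\int_0^1\la u(v),u'(\tilde v)\ra\,\d s .
\end{align*}
By \eqref{Parts} this is $\omega_1(v,\tilde v)$.
\end{proof}

\section{Construction of the cobordism}\label{Construction}

Let $Y=[0,1]\times X$, with $\sigma$ and $\Psi$ pulled back from $X$. The
family
$$a(s)(t,x)=\sum_j\big(1-t+tf_j(s)\big)\,x_j$$
satisfies \eqref{Mean}. Let $h(t,x)=h_t(x)$ be its holonomy and $\omega$ the
form \eqref{Form}. At $t=1$ we recover $h_1$ and $\omega_1$. By genericity
and Lemma \ref{Submersion}, $e^\nu$ is a regular value of $h_1$.

At $t=0$ we have $g(s)=e^{s\Psi}$ and $h_0=e^\Psi$. A logarithm of $e^\nu$ is
fixed by $e^\nu$ and so lies in $\t$. Hence, with $\Lambda=\ker(\exp|_\t)$,
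$$Z_0:=h_0^{-1}(e^\nu)=\coprod_{\lambda\in\nu+\Lambda}\Psi^{-1}(\lambda).$$
By (A3), the translation taking $\nu$ to $\lambda$ factors uniquely as $w_1w$
with $w_1$ in the Weyl group $W$ and $w\in\Waff^+$, and $\lambda\mapsto w$ is
a bijection from $\nu+\Lambda$ to $\Waff^+$. Since $\O_\lambda=\O_{w\nu}$,
the symplectic quotient at $\lambda$ is
\begin{equation}\label{Piece}
\Psi^{-1}(\lambda)/T=(X\times\O^-_{w\nu})\qu G .
\end{equation}
Thus $Z_0/T$ is, apart from orientations, the right side of \eqref{Cob}. By
genericity each $\lambda$ is a regular value of the moment map $\Psi$. Also
\begin{equation}\label{Jacobian}
\det(\d_\lambda\exp)=\prod_{\alpha>0}
\Big(\frac{\sin\pi\la\alpha,\lambda\ra}{\pi\la\alpha,\lambda\ra}\Big)^2>0,
\end{equation}
so $e^\nu$ is a regular value of $h_0$. On $Z_0$ each $g(s)$ is locally
constant. Therefore $\varpi$ pulls back to zero there, and $\omega$ induces
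the symplectic form on \eqref{Piece}.

It remains to join the two ends. If $e^\nu$ is also a regular value of $h$,
one can take $N=h^{-1}(e^\nu)/T$. In general we move the level slightly.
Since $X$ is compact, there are an open ball $D\subset\on{int}(\Alc)$ around
$\nu$ and $0<\delta<\frac12$ such that $\exp(D)$ consists of regular values
of $h_t$ whenever $t\le\delta$ or $t\ge1-\delta$. The conjugates of
$\exp(D)$ fill an open subset of $G$. By Sard's theorem and equivariance,
$e^{\nu_*}$ is a regular value of $h$ for some $\nu_*\in D$. Choose a smooth
path $\gamma:[0,1]\to D$ with $\gamma(0)=\gamma(1)=\nu$ and $\gamma=\nu_*$ on
$[\delta,1-\delta]$, and put
$$Z=\{(t,x)\in Y\mid h_t(x)=e^{\gamma(t)}\},\qquad N=Z/T .$$

\begin{proposition}\label{Unoriented}
The space $N$ is a compact orbifold with boundary $Z_0/T\sqcup Z_1/T$, and
the symplectic forms of the boundary extend to a closed 2-form on $N$. For
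$G=\on{SU}(n)$ it is a manifold with boundary.
\end{proposition}

\begin{proof}
Both $h$ and $he^{-\gamma}$ are submersions along $Z$. For $t\le\delta$ and
$t\ge1-\delta$ the $X$-directions suffice, and for the remaining $t$ the path
is constant at a regular value. So $Z$ is a compact manifold with boundary
$Z_0\sqcup Z_1$. By Lemma \ref{Basic}(c) its points have finite stabilizers,
and $N$ is an orbifold.

By Lemma \ref{Basic}(a),(b), the form $\omega|_Z$ is closed, and its
contraction with $\xi_Z$ is $\d\la\gamma,\xi\ra$ for $\xi\in\t$. Choose a
connection for the locally free $T$-action, that is, an invariant
$\theta\in\Omega^1(Z,\t)$ with $\theta(\xi_Z)=\xi$. Then
$$\omega|_Z+\d\la\gamma-\nu,\theta\ra$$
is closed and invariant, and its contraction with each $\xi_Z$ is zero. It
therefore descends to $N$. It has the same pull-back to $\partial Z$ as
$\omega$, because $\gamma=\nu$ there. We have seen that this pull-back gives
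the symplectic forms at both ends.

Finally let $G=\on{SU}(n)$. A non-central element fixing $x$ has a proper
eigenspace $V$, and each $x_j$ preserves $V$ and $V^\perp$. Then $x$ is fixed
by the infinite group of elements that are scalar on $V$ and on $V^\perp$.
So every point of $Z$ has the center as its stabilizer, and $T$ modulo the
center acts freely on $Z$.
\end{proof}

\section{Orientations and volumes}\label{Orient}

Orient $X$ by $\sigma$, choose orientations of $\t$ and $\g$, and trivialize
$TG$ by right translation. Let $F$ be an equivariant map from $X$ to $G$ or
$\g$. Suppose that $x$ has finite stabilizer, that $F$ is a submersion at
$x$, and that $T$ fixes $F(x)$. We orient
$$E_x(F)=\ker(\d_xF)/\t\cdot x$$
so that $T_xX\cong E_x(F)\oplus\t\oplus\g$ preserves orientations, the last
summand being identified with $\g$ by $\d_xF$. We call this the
\emph{induced} orientation. The same rule, applied to $he^{-\gamma}$ on
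$[0,1]\times X$, orients $N$, and
\begin{equation}\label{Boundary}
\partial N=Z_1/T\ \sqcup\ -(Z_0/T)
\end{equation}
for the orientations induced by $h_1$ and $h_0$. We must compare these with
the symplectic orientations.

\begin{lemma}\label{Sign}
The orientation of $\g$ can be chosen so that the following holds. If $x$
has finite stabilizer and $\lambda=\Psi(x)$ is a regular element of $\t$,
then the induced and symplectic orientations of $E_x(\Psi)$ differ by the
sign of $\prod_{\alpha>0}\la\alpha,\lambda\ra$.
\end{lemma}

\begin{proof}
By the moment map condition, $\d\Psi$ maps $Q=\t^\perp\cdot x$
symplectically onto $T_\lambda\O_\lambda=\t^\perp$, and the symplectic
complement of $Q$ is $(\d\Psi)^{-1}(\t)$. In this complement $\t\cdot x$ is
isotropic, with orthogonal space $\ker\d\Psi$. Choose there an isotropic
subspace $P$ dually paired with $\t\cdot x$. We obtain a symplectic direct
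sum
$$T_xX\cong E_x(\Psi)\oplus(\t\cdot x\oplus P)\oplus Q .$$
The map $\d\Psi$ identifies $P$ with $\t$, and the form on the middle summand
becomes $\la\xi,\tilde p\ra-\la\tilde\xi,p\ra$, independently of $x$. So the
sign in question depends on $x$ only through the orientation which the KKS
form at $\lambda$ gives to $\t^\perp$. On the root plane of $\alpha$ this
form is a fixed area form divided by $\la\alpha,\lambda\ra$. This proves the
claim up to a constant sign, which we absorb into the orientation of $\g$.
\end{proof}

We fix this orientation of $\g$. By \eqref{Jacobian}, $h_0$ and $\Psi$ induce
the same orientation on \eqref{Piece}. Write $\lambda=w_1w\nu$ as before.
Since $w\nu\in\on{int}(\t_+)$ and $w_1w$ is a translation, this orientation
is the symplectic one multiplied by
\begin{equation}\label{Length}
\on{sign}\prod_{\alpha>0}\la\alpha,\lambda\ra=\det(w_1)=(-1)^{\length(w)} .
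\end{equation}
At the other end we shrink the holonomies until Lemma \ref{Sign} applies.

\begin{lemma}\label{Positive}
The orientation of $Z_1/T$ induced by $h_1$ is the symplectic one.
\end{lemma}

\begin{proof}
Let $U$ be a connected component of the open set of points of $X$ with finite
stabilizer. For $0<r\le1$ put $H_r(x)=e^{rx_1}\cdots e^{rx_m}$. Since
$r\mu_j\in\Alc_0$, Section \ref{Moduli} applies to the rescaled orbits. In
particular each $H_r$ is a submersion on $U$. By (A2), the set
$$R=\{(x,r)\in U\times(0,1]\mid H_r(x)\in G_{reg}\}$$
is obtained by removing finitely many submanifolds of codimension at least
three. Hence $R$ is connected.

For $(x,r)\in R$ choose $k\in G$ with $H_r(k\cdot x)\in\exp(\on{int}\Alc)$.
By (A2) the coset $Tk$ is unique and depends smoothly on $(x,r)$. The space
$E_{k\cdot x}(H_r)$ is tangent to a moduli space. By Proposition
\ref{ABform} its symplectic form is induced by $r\sigma+\varpi_r$, where
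$\varpi_r$ is the form $\varpi$ of the family $r\sum f_jx_j$. Let
$\varepsilon(x,r)=\pm1$ compare its symplectic and induced orientations.
This does not depend on $k$, as $T$ is connected. It is continuous, and
therefore constant, on $R$.

To find the constant, choose $x\in U$ with $\Psi(x)$ a regular element of
$\g$; this is possible because $\Psi$ is a submersion on $U$. For small $r$
the equivariant maps $F_r=r^{-1}\log H_r$ are defined on $X$, and they extend
smoothly to $F_0=\Psi$. Choose $k_r$, continuous for small $r\ge0$, with
$F_r(k_r\cdot x)\in\on{int}(\t_+)$. For small $r>0$ we have
$rF_r(k_r\cdot x)\in\on{int}(\Alc)$. So $(x,r)\in R$, and
$$E_{k_r\cdot x}(H_r)=E_{k_r\cdot x}(F_r)$$
as oriented spaces. The right side varies continuously up to $r=0$. Since
$u$ and $u'$ are $O(r)$, we have $\varpi_r=O(r^2)$, and
$r^{-1}(r\sigma+\varpi_r)$ tends to $\sigma$. Thus $\varepsilon$ equals the
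sign of Lemma \ref{Sign} at $k_0\cdot x$, which is $+1$. Taking $r=1$ proves
the claim on $Z_1\cap U$, and $U$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Proposition \ref{Unoriented} provides $N$, its closed 2-form and the
statement for $\on{SU}(n)$. By \eqref{Boundary}, \eqref{Length} and Lemma
\ref{Positive}, the boundary of $N$ is oriented as in \eqref{Cob}.
\end{proof}

Applying Stokes' theorem to the exponential of the 2-form on $N$, we obtain
for $b=3$
\begin{multline*}
\Vol\M(\Sigma_0^3,\mu_1,\mu_2,\mu_3)\\
=\sum_{w\in\Waff^+}(-1)^{\length(w)}
\Vol\big((\O_{\mu_1}^-\times\O_{\mu_2}^-\times\O_{w\mu_3}^-)\qu G\big).
\end{multline*}
This is the identity from which Witten's formulas are derived in
\cite[Section 5]{MW1}.

\begin{example}
Let $G=\on{SU}(2)$, $b=3$ and $l_j=\la\alpha,\mu_j\ra\in(0,1)$, with the
$\mu_j$ generic. At most two terms on the right of \eqref{Cob} are non-empty.
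There is a positive point if $|l_1-l_2|<l_3<l_1+l_2$, and a negative point if
$2-l_3<l_1+l_2$. The second condition implies the first. The signed count is
therefore $1$ if
$$|l_1-l_2|<l_3<\min(l_1+l_2,\,2-l_1-l_2)$$
and $0$ otherwise. These are the conditions for the existence of a spherical
triangle with sides $\pi l_j$, that is, for the moduli space to be a point.
\end{example}

\appendix
\section{Background on compact groups}

\subsection{Conjugacy classes}
Roots and weights are real, so that $\on{ad}_\xi$ acts on a root space by
$2\pi i\la\alpha,\xi\ra$ for $\xi\in\t$. The following facts about the simply
connected group $G$ are standard; see \cite[Chapters VI and IX]{B}.
\begin{enumerate}
\item[(A1)] The centralizer of each element of $G$ is connected. Consequently,
if $x\in\g$ is conjugate to an element of $\pm\Alc_0$, then $x$ and $e^x$
have the same centralizer, since no root takes a non-zero integer value on
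$\Alc_0$.
\item[(A2)] The map $(kT,\mu)\mapsto ke^\mu k^{-1}$ is a diffeomorphism from
$G/T\times\on{int}(\Alc)$ onto the open set $G_{reg}$ of regular elements.
The complement of $G_{reg}$ is a finite union of submanifolds of codimension
at least three.
\item[(A3)] The group $\Waff=\Lambda\rtimes W$ acts simply transitively on
the alcoves, and $(-1)^{\length(w)}$ is the determinant of the linear part of
$w$. In particular, $\Lambda$ and $\Waff^+$ are both sets of representatives
for $W\backslash\Waff$.
\end{enumerate}

\subsection{Generic holonomies}

\begin{lemma}\label{Generic}
Suppose that $\la\xi,\sum_{j=1}^bw_j\mu_j\ra\notin\Z$ for all fundamental
weights $\xi$ and all $w_j\in W$. Then $(\mu_1,\ldots,\mu_b)$ is generic.
\end{lemma}

\begin{proof}
Suppose $x\in Z_0\cup Z_1$ has infinite stabilizer. The stabilizer lies in
$T$, so some non-zero $\xi\in\t$ commutes with all $x_j$. Moving $\xi$ to an
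edge of the smallest closed chamber face containing it can only enlarge its
centralizer $L$. We may thus assume that $\xi$ is $W$-conjugate to a
fundamental weight. As a weight orthogonal to the roots of the connected
group $L$, it defines a character $e^y\mapsto e^{2\pi i\la\xi,y\ra}$ of $L$.
Each $x_j$ is $L$-conjugate to an element of $\t$, necessarily of the form
$-w_j\mu_j$. Applying the character to $h_0(x)=e^\nu$ or $h_1(x)=e^\nu$ gives
$\la\xi,\nu+\sum_{j\le m}w_j\mu_j\ra\in\Z$, contrary to the hypothesis.
\end{proof}

\begin{thebibliography}{GHJW}

\bibitem[AM]{AM} A.~Alekseev and A.~Malkin, \emph{The hyperbolic moduli space
of flat connections and the isomorphism of symplectic multiplicity spaces},
arXiv:dg-ga/9603017.

\bibitem[AMM]{AMM} A.~Alekseev, A.~Malkin and E.~Meinrenken, \emph{Lie group
valued moment maps}, J. Differential Geom. \textbf{48} (1998), 445--495.

\bibitem[AMW]{AMW} A.~Alekseev, E.~Meinrenken and C.~Woodward,
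\emph{Duistermaat--Heckman measures and moduli spaces of flat bundles over
surfaces}, Geom. Funct. Anal. \textbf{12} (2002), 1--31.

\bibitem[AB]{AB} M.~F.~Atiyah and R.~Bott, \emph{The Yang--Mills equations
over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308}
(1983), 523--615.

\bibitem[B]{B} N.~Bourbaki, \emph{Lie Groups and Lie Algebras}, Chapters 4--6
and 7--9, Springer, 2002 and 2005.

\bibitem[BMM]{BMM} J.-P.~Burelle, M.~M.~Maiza and M.~Mayrand,
\emph{Deformations of quasi-Hamiltonian spaces}, arXiv:2505.16689.

\bibitem[GGK]{GGK} V.~Ginzburg, V.~Guillemin and Y.~Karshon, \emph{Cobordism
theory and localization formulas for Hamiltonian group actions}, Internat.
Math. Res. Notices (1996), no.~5, 221--234.

\bibitem[GHJW]{GHJW} K.~Guruprasad, J.~Huebschmann, L.~Jeffrey and
A.~Weinstein, \emph{Group systems, groupoids, and moduli spaces of parabolic
bundles}, Duke Math. J. \textbf{89} (1997), 377--412.

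\bibitem[J]{J} L.~Jeffrey, \emph{Extended moduli spaces of flat connections
on Riemann surfaces}, Math. Ann. \textbf{298} (1994), 667--692.

\bibitem[MW1]{MW1} E.~Meinrenken and C.~Woodward, \emph{Moduli spaces of flat
connections on 2-manifolds, cobordism, and Witten's volume formulas},
Advances in Geometry, Progr. Math. \textbf{172}, Birkh\"auser, 1999,
271--295; arXiv:dg-ga/9707018.

\bibitem[MW2]{MW2} E.~Meinrenken and C.~Woodward, \emph{Fusion of Hamiltonian
loop group manifolds and cobordism}, arXiv:dg-ga/9707019; published as
\emph{Cobordism for Hamiltonian loop group actions and flat connections on
the punctured two-sphere}, Math. Z. \textbf{231} (1999), 133--168.

\bibitem[W]{W} E.~Witten, \emph{On quantum gauge theories in two dimensions},
Comm. Math. Phys. \textbf{141} (1991), 153--209.

\end{thebibliography}

\end{document}
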